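\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\cA{{\mathcal A}}
\newcommand\cD{{\mathcal D}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Short proofs for two forbidden subposet problems on traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gerbner, Patk\'os and Vizer proved that for $n\ge 4$ the largest family of subsets of $[n]$ with no butterfly in any of its traces has $\lfloor 3n/2\rfloor+1$ members. They also estimated the largest size of a family whose traces on all $(n-1)$-sets, or on all $(n-2)$-sets, avoid the complete two-level poset $K_{r,s}$. We give short, self-contained proofs of both theorems. The first follows from the fact that a trace butterfly-free family with six traces on three points has only six members, which we prove by exhibiting two butterflies. The second rests on a double count of maximal chains, which also makes the constants in the upper bounds linear in $r$ and $s$.
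\end{abstract}

\vspace{2mm}

\noindent
{\bf AMS Subj.\ Class.\ (2010)}: 06A07, 05D05

\section{Introduction}

This note simplifies the proofs of the two main results of Gerbner, Patk\'os and Vizer \cite{GPV} on posets in traces of set families. We write $[n]=\{1,\dots,n\}$, and $2^X$ and $\binom{X}{k}$ stand for the power set of $X$ and the family of its $k$-element subsets. We always assume $n\ge 2$ and put
$$M:=\binom{n}{\lfloor n/2\rfloor}.$$
In asymptotic statements $n$ tends to infinity and the other parameters are fixed.

\vskip 0.4truecm

\textbf{Forbidden subposet problems}. A \textit{copy} of a poset $P$ in a family $\cF$ is the image of an injection $f:P\to\cF$ with $f(p)\subsetneq f(q)$ whenever $p<q$. If there is no such copy, $\cF$ is \textit{$P$-free}. The poset $K_{r,s}$ has $r$ minimal and $s$ maximal elements, each of the former lying below each of the latter. Two special cases are the \textit{fork} $\bigvee_s:=K_{1,s}$ and the \textit{butterfly} $B:=K_{2,2}$.

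By Sperner's theorem \cite{S}, a $\bigvee_1$-free family in $2^{[n]}$ has at most $M$ members. Katona and Tarj\'an \cite{KT}, who started the study of general forbidden subposets, showed that the maximum for $\bigvee_2$ is $(1+O(1/n))M$. This was extended to all forks by Thanh \cite{T} and sharpened by De Bonis and Katona \cite{DK}. Bukh \cite{B} found the asymptotic answer for every poset whose Hasse diagram is a tree.

\vskip 0.4truecm

\textbf{Traces of set families}. The family $\cF|_X:=\{F\cap X:F\in\cF\}$ is the \textit{trace} of $\cF$ on $X$. Following \cite{GPV}, we call $\cF\subseteq 2^{[n]}$ \textit{$l$-trace $P$-free} if $\cF|_X$ is $P$-free for every $X\in\binom{[n]}{l}$, and \textit{trace $P$-free} if this holds for every $X\subseteq[n]$. The largest sizes of such families are denoted by $Tr_l(n,P)$ and $Tr(n,P)$. The case when $P$ is a chain had been studied earlier by Patk\'os \cite{P1,P2}.

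The first result that we reprove is the following.

\begin{theorem}[\cite{GPV}]\label{thm:B}
If $n\ge 4$, then $Tr(n,B)=\lfloor 3n/2\rfloor+1$.
\end{theorem}

The original proof first establishes $Tr(5,B)=8$. Its core is a nested case analysis of the ways in which a six-member trace on three points extends to a fourth point. A separate argument then reduces larger $n$ to $n=5$. All that is needed from the case analysis is that the fourth point never separates two members with the same trace on the first three. We prove this directly in a few lines and observe that it settles every $n\ge 4$ at once. No classification of four-point traces and no five-point traces are needed.

The second result concerns traces on almost all of the ground set.

\begin{theorem}\label{thm:K}
For $1\le s\le n$ we have

\vspace{2mm}

\textbf{(i)} $\displaystyle \frac{s}{n}M\le Tr_{n-1}(n,\bigvee\nolimits_s)\le \frac{4s-1}{n}M$.

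\vspace{2mm}

\noindent For $r,s\ge 2$ we have

\vspace{2mm}

\textbf{(ii)} $Tr_{n-1}(n,K_{r,s})=(1+O(1/n))M$, and

\vspace{2mm}

\textbf{(iii)} $\displaystyle Tr_{n-2}(n,K_{r,s})\le \frac{8r+8s+2}{n}M$.
\end{theorem}

In \cite{GPV} this is stated with $3s^3+o(1)$ in place of $4s-1$, with $o(1)$ in place of $O(1/n)$, and with $6((r+1)^2+(s+1)^2)$ in place of $8r+8s+2$. Thus Theorem~\ref{thm:K} contains the original statement. There, (i) is proved by discarding the sets far from the middle level, passing to a large antichain, and counting maximal chains through its shadow. Part (ii) is derived from a more general theorem that relies on Bukh's result. We also count chains through the shadow, but we charge all sets counted on a chain to the smallest of them. This removes the need for both preliminary reductions in (i), and the resulting lemma serves for all three parts. The lower bound constructions in both theorems are the ones used in \cite{GPV}.

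Theorem~\ref{thm:B} is proved in Section 2 and Theorem~\ref{thm:K} in Section 3. We close with a few remarks in Section 4.

\section{Trace $B$-free families}

We begin with the standard down-compression lemma of Alon \cite{Al} and Frankl \cite{F}, which is also used in \cite{GPV}. Its usual proof is included for completeness. A family is \textit{downward closed} if it contains all subsets of its members.

\begin{lemma}[\cite{Al,F}]\label{lem:down}
For every $\cF\subseteq 2^{[n]}$ there is a downward closed $\cD\subseteq 2^{[n]}$ such that $|\cD|=|\cF|$ and $|\cD|_X|\le|\cF|_X|$ for all $X\subseteq[n]$.
\end{lemma}

\begin{proof}
Fix $x$, and replace each $F\in\cF$ by $F\setminus\{x\}$ unless the latter is already in $\cF$. This preserves $|\cF|$ and the traces on sets avoiding $x$. Suppose $x\in X$ and $A\subseteq X\setminus\{x\}$. If the new trace on $X$ contains $A\cup\{x\}$, then the old one contains both $A$ and $A\cup\{x\}$. If it contains $A$, then the old one contains at least one of them. So no trace grows. Repeating the operation as long as it decreases $\sum_F|F|$ for some $x$, we arrive at a downward closed family.
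\end{proof}

In the next two lemmas we write $14$ for $\{1,4\}$, and so on. Since $B$ is self-dual, replacing every member of a family by its complement preserves the $B$-freeness of each trace. The first lemma is used without proof in \cite{GPV}.

\begin{lemma}\label{lem:hex}
If $\cA\subseteq 2^{[3]}$ is $B$-free and $|\cA|\ge 6$, then $\cA=\{1,2,3,12,13,23\}$.
\end{lemma}

\begin{proof}
By complementation it suffices to show $\emptyset\notin\cA$. Suppose $\emptyset\in\cA$. Then each singleton in $\cA$ has at most one of its three proper supersets in $\cA$, so it is properly contained in two missing sets. At most two sets are missing altogether. Hence some singleton is present, so exactly two sets are missing and neither is a singleton. Now all three singletons are present, and both missing sets must equal $123$, which is absurd.
\end{proof}

The following lemma replaces the case analysis of \cite{GPV}.

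\begin{lemma}\label{lem:rigid}
If $\cF$ is trace $B$-free and $|\cF|_X|\ge 6$ for some $3$-set $X$, then $|\cF|=6$.
\end{lemma}

\begin{proof}
We may take $X=[3]$, so $\cF|_X=\{1,2,3,12,13,23\}$ by Lemma~\ref{lem:hex}. Suppose that two members of $\cF$ agree on $X$ but differ at another element, say $4$. After complementing and permuting $X$ if necessary, their common trace on $X$ is $1$. Thus $\cA:=\cF|_{[4]}$ contains $1$ and $14$.

The sets $24$ and $34$ are not both in $\cA$, for otherwise the trace on $234$ would contain the butterfly
$$\emptyset,\ 4\ \subsetneq\ 24,\ 34.$$
As $2,3\in\cF|_X$, it follows that $\cA$ contains $2$ or $3$, say $3$. As $12\in\cF|_X$, it also contains some $Q\in\{12,124\}$. But then the traces of $3,1,14,Q$ on $124$ form the butterfly
$$\emptyset,\ 1\ \subsetneq\ 14,\ Q.$$
So distinct members of $\cF$ have distinct traces on $X$, and $|\cF|=6$.
\end{proof}

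\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose that $\cF\subseteq 2^{[n]}$ is trace $B$-free and $|\cF|\ge\lfloor 3n/2\rfloor+2\ge 8$. The family $\cD$ given by Lemma~\ref{lem:down} has more than $n/2$ members of size at least two. So it contains a $3$-set or more than $n/2$ pairs, and in either case it contains two intersecting pairs $\{a,b\}$ and $\{a,c\}$. These have six subsets in total, so $|\cF|_{\{a,b,c\}}|\ge|\cD|_{\{a,b,c\}}|\ge 6$. Lemma~\ref{lem:rigid} gives $|\cF|=6$, a contradiction.

For the lower bound take $\emptyset$, the $n$ singletons and $\lfloor n/2\rfloor$ disjoint pairs. Only $\emptyset$ has two proper supersets in this family, so it is $B$-free. Being downward closed, it contains all of its traces.
\end{proof}

\section{$(n-1)$-traces and $(n-2)$-traces}

The upper bounds come from the following variant of Lubell's chain count \cite{L}. Recall that $2^{[n]}$ has $n!$ maximal chains, and that $k!(n-k)!$ of them pass through a given $k$-set.

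\begin{lemma}\label{lem:count}
Let $\cF\subseteq 2^{[n]}$ and $t\ge 1$. Suppose that whenever $x\in F\in\cF$, at most $t$ sets $G\in\cF$ satisfy $G\supseteq F\setminus\{x\}$ and $|G|\ge|F|$. Then $|\cF|\le(2t+1)M/n$.
\end{lemma}

\begin{proof}
Say that a maximal chain \textit{touches} $F$ if it contains $F\setminus\{x\}$ for some $x\in F$. The number of chains touching a set of size $k\ge 1$ is
$$k\cdot(k-1)!\,(n-k+1)!=\frac{(n+1)!}{\binom{n+1}{k}}\ge\frac{(n+1)!}{2M}.$$
On the other hand, let $F$ be a smallest member of $\cF$ touched by a given chain, say through $F\setminus\{x\}$. Every $G\in\cF$ touched by this chain contains the chain's set of size $|G|-1\ge|F|-1$, and so contains $F\setminus\{x\}$. Hence each chain touches at most $t$ members. By double counting, $\cF$ has at most $2tM/(n+1)$ non-empty members. The empty set adds at most $1\le M/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K} (i)]
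Let $\cF$ be $(n-1)$-trace $\bigvee_s$-free and let $x\in F\in\cF$. If $G\in\cF\setminus\{F\}$ satisfies $G\supseteq F\setminus\{x\}$ and $|G|\ge|F|$, then $G\setminus\{x\}\supsetneq F\setminus\{x\}$. The trace of $\cF$ on $[n]\setminus\{x\}$ has at most $s-1$ proper supersets of $F\setminus\{x\}$, and each comes from at most two sets $G$. Counting $F$ as well, we can apply Lemma~\ref{lem:count} with $t=2s-1$, which gives the upper bound.

The lower bound uses the construction of Graham and Sloane \cite{GS}. Put $k=\lfloor n/2\rfloor$, divide $\binom{[n]}{k}$ into $n$ classes by the sum of the elements modulo $n$, and let $\cF$ be the union of the $s$ largest classes. Then $|\cF|\ge sM/n$. The bottom of a copy of $\bigvee_s$ in the trace on $[n]\setminus\{x\}$ would be a $(k-1)$-set $A$ with $A\cup\{x\}\in\cF$, and its $s$ tops would be further members $A\cup\{y\}$ of $\cF$. These $s+1$ members have different sums modulo $n$, which is impossible.
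\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K} (ii) and (iii)]
Let $i\in\{1,2\}$ and let $\cF$ be $(n-i)$-trace $K_{r,s}$-free. As in \cite{GPV,P2}, we split the family in two and bound the parts separately. Let $\cF_1$ consist of those $F\in\cF$ that have an element $x_F\in F$ such that $F\setminus\{x_F\}$ lies in more than $4s$ members of $\cF$. Lemma~\ref{lem:count} with $t=4s$ gives
\begin{equation}\label{eq:rest}
|\cF\setminus\cF_1|\le(8s+1)M/n.
\end{equation}
We claim that for every $F\in\cF_1$ and every $i$-set $Z\subseteq[n]$ containing $x_F$,
\begin{equation}\label{eq:below}
\text{at most $4r$ members of $\cF$ are subsets of $F\cup Z$.}
\end{equation}
Indeed, at most four sets share a trace on $[n]\setminus Z$. So $F\setminus Z$ has at least $s$ proper supersets in $\cF|_{[n]\setminus Z}$. If \eqref{eq:below} failed, it would also have at least $r$ proper subsets there, and together these would form a copy of $K_{r,s}$.

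\vskip 0.2truecm

For \textbf{(iii)} let $i=2$. Taking $Z=\{x_F,y\}$ in \eqref{eq:below}, we see that $F\cup\{y\}$ contains at most $4r$ members of $\cF$ whenever $F\in\cF_1$ and $y\notin F$. So Lemma~\ref{lem:count} applies with $t=4r$ to the family of complements of the members of $\cF_1$. Thus $|\cF_1|\le(8r+1)M/n$, and adding \eqref{eq:rest} proves (iii).

\vskip 0.2truecm

For \textbf{(ii)} let $i=1$. Taking $Z=\{x_F\}$ in \eqref{eq:below}, we see that each $F\in\cF_1$ contains at most $4r$ members of $\cF$. We finish with the usual estimate for fork-free families (see \cite{KT,T,DK}). Let $\cG:=\{F\in\cF_1:|F|\ge n/3\}$. Since $M\ge 2^n/(n+1)$,
$$|\cF_1\setminus\cG|\le\sum_{k=0}^n\binom{n}{k}2^{n/3-k}=2^{n/3}(3/2)^n<1.9^n=O(M/n).$$
A set $F\in\cG$ lies on at least $n!/M$ maximal chains. A given non-empty proper subset of $F$ lies on at most a $1/|F|\le 3/n$ fraction of these. So for $n>12r$, the set $F$ is the smallest member of $\cG$ on at least $(1-12r/n)\,n!/M$ chains. No chain is counted for two different sets $F$, whence $|\cG|\le M/(1-12r/n)$. Together with \eqref{eq:rest}, this gives $|\cF|\le(1+O(1/n))M$.

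For the lower bound in (ii) take $\binom{[n]}{k}$ with $k=\lfloor n/2\rfloor$. Its trace on an $(n-1)$-set has only sets of sizes $k-1$ and $k$, and two distinct $(k-1)$-sets lie in at most one $k$-set. So this trace is $B$-free, and hence $K_{r,s}$-free.
\end{proof}

\section{Concluding remarks}

$\bullet$ The proof of the upper bound in Theorem~\ref{thm:B} uses $B$-freeness only for traces on $3$-sets. It also explains the condition $n\ge 4$. The argument gives $Tr(n,B)\le\max\{6,\lfloor 3n/2\rfloor+1\}$, and for $n=3$ the six-member family of Lemma~\ref{lem:hex} exceeds the general formula.

\vspace{2mm}

$\bullet$ In the proof of \eqref{eq:below}, the set $F\setminus Z$ lies strictly between the two levels of the copy of $K_{r,s}$ that we find. So the upper bounds in Theorem~\ref{thm:K} (ii) and (iii) hold for the larger poset $K_{r,1,s}$, obtained by inserting one element between these levels. The proof of (iii) in \cite{GPV} also goes through this poset.

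\vspace{2mm}

$\bullet$ The two sides of Theorem~\ref{thm:K} (i) differ by a factor less than $4$, for all $s$ and $n\ge s$. We do not know whether $n\,Tr_{n-1}(n,\bigvee_s)/M$ converges for fixed $s$. For ordinary fork-free families, a similar gap in the coefficient of $M/n$ was recently closed by Zhan, Lu and Zhao \cite{ZLZ}.

\end{document}
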